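\documentclass[a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Tropical invariants of finite metric spaces and the Euclidean distortion of the Gromov--Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we solve the bi-Lipschitz embedding problem for the space $\GH_n$ of metric spaces with at most $n$ points, equipped with the Gromov--Hausdorff distance. We first attach finitely many tropical invariants to such a metric space and we show that they determine it up to isometry. This gives a bi-Lipschitz embedding of $\GH_n$ into $\R^{n(n-1)}$. We then use cluster trees to embed $\GH_n$ into a Hilbert space with distortion $O(n\sqrt{\log n})$, and we show that a distortion of order $n$ is unavoidable. For the $\theta$-th power of the distance, where $0<\theta<1$, we find the exact order of the optimal distortion, which is $n^{\theta}$.
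\end{abstract}

\section{Introduction}

Let $X$ be a metric space with at most three points. After repeating points if necessary, we can list its distances as $a\le b\le c$. This triple determines $X$, and the Gromov--Hausdorff distance between two such spaces is half the sup-distance between their triples. From four points on, the sorted list of distances no longer determines the space, and it also depends on which points we repeat, see Example \ref{ExSorted}. We are looking for a replacement that works for any number of points.

More precisely, let $\GH_n$ be the set of isometry classes of non-empty metric spaces with at most $n$ points, with the Gromov--Hausdorff metric $d_{GH}$. Zava \cite{Zava} proved that $\GH_n$ embeds coarsely into a Hilbert space. His work leaves open whether it has a bi-Lipschitz embedding, that is, a system of coordinates that recovers $d_{GH}$ up to a constant factor.

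To find such coordinates, we take piecewise linear functions of a labeled distance matrix and maximize them over all labelings, with repetitions allowed. Finitely many of these tropical invariants suffice to recover a metric space, and this leads to our first result.

\begin{theorem}\label{Main1}
For every $n\ge2$, there is a bi-Lipschitz embedding $\GH_n\to\R^{n(n-1)}$.
\end{theorem}

The dimension is optimal up to a factor of two, since $\GH_n$ contains a cube of dimension $n(n-1)/2$. The proof gives no useful control over the Lipschitz constants, and most of the paper is devoted to these. For a metric space $(M,d)$, we write $c_2(M,d)$ for the infimum of all $\kappa$ for which there is a map $\Phi$ to a Hilbert space with $d(p,q)\le\|\Phi(p)-\Phi(q)\|\le\kappa\, d(p,q)$ for all $p,q\in M$. This is the \emph{Euclidean distortion} of $M$.

\begin{theorem}\label{Main2}
There is an absolute constant $C_1$ such that for all $n\ge2$,
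\[
n/14\le c_2(\GH_n,d_{GH})\le C_1\,n\sqrt{\log n}.
\]
For every $0<\theta<1$, there is a constant $C_\theta$ such that for all $n\ge2$,
\[
n^\theta/14\le c_2(\GH_n,d_{GH}^{\,\theta})\le C_\theta\,n^\theta .
\]
\end{theorem}

In particular, the Euclidean distortion of $\GH_n$ is $n^{1+o(1)}$. We have not been able to decide whether the factor $\sqrt{\log n}$ is needed. We also do not claim that a single map has both the dimension in Theorem \ref{Main1} and the distortion in Theorem \ref{Main2}.

For the upper bounds, we attach a random combinatorial object to $X$ at every scale $s$, and we use the square roots of its probabilities as coordinates. Two ideas go into this object. First, we sample the clusters of $X$ rather than its points, so that nothing jumps when points collide. Second, most distances are described only by a reference to another distance of about the same size. On average, a given distance has to be recorded numerically at only $O(\log n)$ scales.

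In Section \ref{Sec2} we introduce the tropical invariants and prove Theorem \ref{Main1}. In Section \ref{Sec3} we construct the random objects, estimate how fast their distributions move, and deduce Theorem \ref{Main2}.

\subsection{Connections to the existing literature}

The closest earlier work is \cite{Zava}. There it is shown that $\GH_n$ has asymptotic dimension $n(n-1)/2$, which gives the coarse embedding, and that no coarse embedding into a Hilbert space exists if the number of points is unbounded. The set of distances of a metric space is the main tool in the first result, and we use it as well. As far as we know, no bi-Lipschitz embedding of $\GH_n$ was available for general $n$, even into an infinite-dimensional Hilbert space. The analogous problem was solved for persistence diagrams with at most $n$ points by Bate and Garc\'ia Pulido \cite{BG}, and for subsets of the line with at most $n$ points by Kovalev \cite{Kov}. Proposition \ref{PropSet} is a quantitative Hilbert space variant of the latter.

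Quotients of Euclidean spaces by finite groups of isometries have bi-Lipschitz embeddings by \cite{Eri}. Explicit ones can be made by maximizing linear functions over orbits, see \cite{CIMP} and \cite{Der}. These results apply to distance matrices up to permutation, but $\GH_n$ is a further quotient in which multiplicities are forgotten. In Section \ref{Sec2} we therefore maximize over all tuples of points, that is, over Gromov's curvature sets \cite{Mem}. The technique of building a symmetrized invariant from one object so that it detects a copy of this object inside another is used for trees of polynomial roots in \cite{Hel}. The step from injectivity to a bi-Lipschitz estimate for piecewise linear maps is also known, see for instance \cite{SDDA}.

Section \ref{Sec3} borrows from the theory of metric embeddings. Square roots of smoothed distributions are used to embed flat tori in \cite{ART}. Choosing centers by a random ordering goes back to \cite{CKR}, and the telescoping of local growth rates over scales to \cite{FRT} and \cite{KLMN}. Our clusters are those of single linkage, whose Gromov--Hausdorff stability is studied in \cite{CM}. The summation for $\theta<1$ is Assouad's \cite{Ass}. Finally, the lower bounds combine two known facts, whose short proofs we include: $\GH_n$ contains sup-norm cubes \cite{IIT}, and Hilbert spaces have metric cotype two \cite{MN}.

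\subsection{Notation and terminology}

We fix $n\ge2$ and set $N=n(n-1)/2$ and $m=2n$. The following conventions are used throughout.

\begin{itemize}
\item We write $[k]=\{1,\dots,k\}$. The polyhedral cone of pseudometrics on $[k]$ is $\PP_k$. For $x\in\PP_k$, the metric space obtained by identifying points at distance zero is $[x]$, and we call $x$ a \emph{presentation} of it. Closed balls are denoted by $B_x(p,r)$.
\item A \emph{correspondence} between two spaces is a relation $R$ that projects onto both of them. Its distortion is the maximum of $|d(p,p')-d(q,q')|$ over $(p,q),(p',q')\in R$. We write $\delta(X,Y)$ for the least distortion of a correspondence, so that $\delta=2d_{GH}$ by \cite[Theorem 7.3.25]{BBI}. We work with $\delta$ from now on. Its value does not change if we replace the spaces by presentations.
\item The \emph{distance set} $\Sigma(x)\subset\R$ is the set of all values of $x$, including $0$. It only depends on $[x]$. The Hausdorff distance between subsets of $\R$ is $d_H$.
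\item A function on a polyhedral cone is \emph{piecewise linear} if it is linear on each cone of some finite subdivision into closed polyhedral cones. This class is closed under linear combinations, maxima and minima.
\item Hilbert norms are denoted by $\|\cdot\|$ and sup-norms by $\|\cdot\|_\infty$.
\end{itemize}

\section{Order patterns and tropical invariants}\label{Sec2}

In this section we prove Theorem \ref{Main1}. We recover a metric space in three steps: first the sizes of the gaps in its distance set, then the order in which these gaps occur, and finally the position of every distance in the matrix. The last two steps use the same device.

\begin{exa}\label{ExSorted}
Consider the two metrics on four points with distances $1$ and $2$ for which the pairs at distance $1$ form a triangle and a three-edge star respectively. They have the same sorted list of distances, but they are not isometric. In the other direction, a two-point space has presentations in $\PP_4$ with multiplicities $(3,1)$ and $(2,2)$. These have three and four non-zero distances respectively. A symmetric function of the distances thus need not be a function on $\GH_4$.
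\end{exa}

\subsection{Tropical invariants}

\begin{mydef}{\bf[Patterns]}
A \emph{pattern} on a finite set $E$ is a surjection $\tau:E\to\{0,\dots,k\}$ with $k\ge1$. The \emph{margin} of $a\in\R^E$ with respect to $\tau$ is
\[
\mu_\tau(a)=\min\{a_c-a_e:\tau(e)<\tau(c)\}.
\]
If $a$ is non-constant with values $v_0<\dots<v_k$, then \emph{the pattern of $a$} is defined by $a_e=v_{\tau(e)}$.
\end{mydef}

\begin{lemma}\label{LemPattern}
Let $\tau$ be the pattern of $a$, and suppose that every coordinate of $b\in\R^E$ is a value of $a$. Then $\mu_\tau(b)>0$ if and only if $b=a$.
\end{lemma}
\begin{proof}
Clearly $\mu_\tau(a)>0$. If $\mu_\tau(b)>0$, then the values of $b$ on the fibers of $\tau$ form $k+1$ non-empty subsets of $\{v_0,\dots,v_k\}$, each lying strictly below the next. These subsets can only be $\{v_0\},\dots,\{v_k\}$.
\end{proof}

For $x\in\PP_n$, we sort the $N$ numbers $x(p,q)$ with $p<q$ as $u_1\le\dots\le u_N$. We set $u_0=0$ and $g_i=u_i-u_{i-1}$. Deleting the zeros from $(g_1,\dots,g_N)$ gives the \emph{gap word} $w(x)$. It carries the same information as $\Sigma(x)$.

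\begin{mydef}{\bf[Tropical invariants]}
The tropical invariants of $x\in\PP_n$ are the following numbers.
\begin{enumerate}
\item For $1\le i\le N$, the $i$-th largest number $I_i(x)$ among $g_1,\dots,g_N$.
\item For $1\le j\le N$ and every pattern $\tau$ on $\{0,\dots,j\}$ with $\tau^{-1}(0)=\{0\}$, the number
\[
J_\tau(x)=\max\Big(0,\ \max_{i_1<\dots<i_j}\mu_\tau(0,g_{i_1},\dots,g_{i_j})\Big).
\]
\item For every pattern $\tau$ on $[n]\times[n]$, the number
\[
K_\tau(x)=\max_{f:[n]\to[n]}\mu_\tau\big((x(f(p),f(q)))_{p,q}\big).
\]
\end{enumerate}
\end{mydef}

These are finitely many piecewise linear functions on $\PP_n$.

\begin{prop}\label{PropComplete}
Two elements $x,y\in\PP_n$ have the same tropical invariants if and only if $[x]$ and $[y]$ are isometric.
\end{prop}
\begin{proof}
The numbers $I_i(x)$ only depend on $w(x)$. The same holds for $J_\tau(x)$, because a positive margin forces all the chosen gaps to be non-zero. The set of matrices occurring in $K_\tau(x)$ only depends on $[x]$. Isometric spaces thus have the same invariants.

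Conversely, suppose that the invariants agree. From the $I_i$ we see that $w(y)$ is a rearrangement of $w(x)$. Let $j$ be their common length. If $j=0$, then both spaces are points. Otherwise let $\tau$ be the pattern of $(0,w(x))$. Then $J_\tau(y)=J_\tau(x)>0$. Since $y$ has only $j$ non-zero gaps, we have $\mu_\tau(0,w(y))>0$. Lemma \ref{LemPattern} gives $w(y)=w(x)$, so $\Sigma(y)=\Sigma(x)$.

Now let $\tau$ be the pattern of the matrix $x$. Then $K_\tau(y)=K_\tau(x)>0$, and Lemma \ref{LemPattern} gives a map $f$ with $y(f(p),f(q))=x(p,q)$ for all $p,q$. Thus $[x]$ embeds isometrically into $[y]$. By symmetry $[y]$ also embeds into $[x]$, and the two finite spaces are isometric.
\end{proof}

\subsection{Comparing piecewise linear functions}

\begin{lemma}\label{LemPL}
Let $f$ and $g$ be non-negative piecewise linear functions on a polyhedral cone with the same zero set. Then $\kappa^{-1}f\le g\le\kappa f$ for some $\kappa\ge1$.
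\end{lemma}
\begin{proof}
Choose a finite subdivision on whose cones both functions are linear, and choose finitely many generators for each cone. At a generator, the two functions are both zero or both positive. Some $\kappa$ therefore works for all generators, and the inequalities pass to non-negative linear combinations within each cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $F:\PP_n\to\R^k$ be the vector of all tropical invariants. The functions $\|F(x)-F(y)\|_\infty$ and $\delta([x],[y])$ are piecewise linear on $\PP_n\times\PP_n$. For the second, this holds because there are finitely many correspondences on $[n]$. They have the same zero set by Proposition \ref{PropComplete}. By Lemma \ref{LemPL}, the map $F$ induces a bi-Lipschitz embedding of $\GH_n$.

The differences $F(x)-F(y)$ lie in a finite union of linear subspaces of dimension at most $2N$. For each of these subspaces, the linear maps $\R^k\to\R^{2N}$ that are injective on it form a non-empty Zariski open set. Choose a map $T$ in the intersection of these sets. Then $\|Tv\|/\|v\|$ is bounded above and below by positive constants on the union, so $T\circ F$ induces the desired embedding.
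\end{proof}

\section{The Euclidean distortion of $\GH_n$}\label{Sec3}

In this section we prove Theorem \ref{Main2}. We start with a way to measure the speed of a moving probability distribution. We then describe two random procedures, one for sampling clusters and one for encoding a list of numbers, and we combine them in Section \ref{SecSign}. Their output determines a metric space at a given scale once its distance set is approximately known. The distance set is treated in Section \ref{SecSet}.

All Lipschitz estimates are proved along line segments in $\PP_m$. The next lemma is the reason for taking $m=2n$.

\begin{lemma}\label{LemSegment}
Any $X,Y\in\GH_n$ have presentations $x,y\in\PP_m$ with $\|x-y\|_\infty=\delta(X,Y)$.
\end{lemma}
\begin{proof}
Take an optimal correspondence. For every point of $X$ and every point of $Y$, keep one pair containing it. The result is an optimal correspondence with at most $m$ pairs. List these, with repetitions, as $(p_i,q_i)$ for $i\in[m]$, and set $x(i,j)=d(p_i,p_j)$ and $y(i,j)=d(q_i,q_j)$.
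\end{proof}

A \emph{segment} $(x_t)_{0\le t\le T}$ will always be a line segment in $\PP_m$ of unit speed for the sup-norm. We often use the fact that a Lipschitz function on an interval has derivative zero almost everywhere on each of its level sets.

\subsection{The energy of a family of distributions}

\begin{mydef}{\bf[Energy]}
A family $(P_t)_{0\le t\le T}$ of probability distributions on a finite set is \emph{regular} if $t\mapsto\sqrt{P_t(\omega)}$ is Lipschitz for every $\omega$. Its \emph{energy} is defined for almost every $t$ by
\[
\En(t)=\sum_\omega\Big(\frac{d}{dt}\sqrt{P_t(\omega)}\Big)^2 .
\]
\end{mydef}

This is a quarter of the Fisher information. The Cauchy--Schwarz inequality gives
\begin{equation}\label{EqEnergy}
\|\sqrt{P_T}-\sqrt{P_0}\|^2\le T\int_0^T\En(t)\,dt .
\end{equation}
Statements about energies are understood to hold for almost every $t$.

\begin{lemma}\label{LemEnergy}
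Let $(P_t)$ be a regular family with energy $\En$.
\begin{enumerate}
\item For every $\omega$, let $(Q^\omega_t)$ be a regular family with energy $\En^\omega$. Then the joint distributions $P_t(\omega)Q^\omega_t(\omega')$ form a regular family with energy $\En(t)+\sum_\omega P_t(\omega)\En^\omega(t)$. In particular, the energies of independent choices add.
\item Let $f_t(\omega)$ be an element of a fixed finite set, defined whenever $P_t(\omega)>0$. Suppose that $t\mapsto f_t(\omega)$ is locally constant on $U_\omega=\{t:P_t(\omega)>0\}$. Then the images of $P_t$ under $f_t$ form a regular family with energy at most $\En(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, differentiate the product of the square roots. The mixed terms sum to zero, since the unit vector $\sqrt{Q_t^\omega}$ is orthogonal to its derivative.

For the second part, let $a_{\omega,z}(t)=\sqrt{P_t(\omega)}$ if $t\in U_\omega$ and $f_t(\omega)=z$, and let it be zero otherwise. This function equals $\sqrt{P_t(\omega)}$ on some components of $U_\omega$ and vanishes elsewhere, so it is Lipschitz. We have $\sum_{\omega,z}a_{\omega,z}'(t)^2=\En(t)$. The square root of the probability of $z$ is the Euclidean norm of $(a_{\omega,z})_\omega$. Since the norm is $1$-Lipschitz, the claim follows.
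\end{proof}

\subsection{Sampling the cluster tree}

Let $x\in\PP_m$. For $r\ge0$, let $G_r$ be the graph on $[m]$ whose edges are the pairs at distance at most $r$.

\begin{mydef}{\bf[Clusters]}
Let $C\subset[m]$ be non-empty. Let $\mathrm{con}(C)$ be the least $r\ge 0$ for which the subgraph of $G_r$ induced on $C$ is connected. Let $\mathrm{sep}(C)$ be the distance from $C$ to its complement, with $\mathrm{sep}([m])=\infty$. The \emph{depth} of $C$ is
\[
\dep(C)=\max\big(0,\mathrm{sep}(C)-\mathrm{con}(C)\big),
\]
and $C$ is a \emph{cluster} if its depth is positive. For non-empty $C_1,C_2\subset[m]$, we set
\[
M_x(C_1,C_2)=\max\{x(p,q):p\in C_1,\ q\in C_2\}.
\]
\end{mydef}

The depth of $C$ is the length of the interval of all $r$ for which $C$ is a component of $G_r$. Two clusters are thus nested or disjoint, so there are fewer than $2m$ of them. For $C\ne[m]$, the depth is a $2$-Lipschitz function of $x$. A cluster never separates two points at distance zero. The clusters of $x$ therefore correspond to those of $[x]$, with the same depths and the same values of $M$.

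\begin{exa}
For the subset $\{0,1,3,7\}$ of the line, the singletons have depths $1,1,2,4$. The other clusters are $\{0,1\}$, $\{0,1,3\}$ and the whole set, with depths $1$, $2$ and $\infty$.
\end{exa}

The clusters inside a given ball may all have a very small depth. Their total depth however is always large.

\begin{lemma}\label{LemDepth}
For every $p\in[m]$ and $s>0$, we have $\sum_{C\subset B_x(p,s)}\dep(C)\ge s$.
\end{lemma}
\begin{proof}
Write $B=B_x(p,s)$. If $B=[m]$, then the sum is infinite. Otherwise, consider the complete graph on $B\cup\{*\}$. We give an edge $qq'$ inside $B$ the weight $x(q,q')$, and we give an edge $q*$ the distance from $q$ to $[m]\setminus B$ as its weight. The components of $G_r$ contained in $B$ are the components of the subgraph of edges of weight at most $r$ that do not contain $*$. By Kruskal's algorithm, their number equals the number of edges of weight greater than $r$ in a minimum spanning tree. Integrating over $r\ge0$, we see that the sum in the lemma is the weight of this tree. The tree contains a path from $p$ to $*$, and this path has weight greater than $s$ by the triangle inequality.
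\end{proof}

\begin{mydef}{\bf[Samples]}
For $s>0$ and non-empty $C\subset[m]$, let
\[
\xi_C=\min\Big(\frac\pi2,\ 8\sqrt m\,\max\Big(0,\frac{\dep(C)}{s}-\frac1{4m}\Big)\Big).
\]
The \emph{sample of $x$ at scale $s$} is the random family $\cS_s$ that contains every $C$ independently with probability $\sin^2\xi_C$. It is \emph{dense} if every ball $B_x(q,3s)$ contains one of its members.
\end{mydef}

A sample consists of clusters, and it always contains $[m]$.

\begin{lemma}\label{LemDense}
The sample $\cS_s$ is dense with probability at least $7/8$.
\end{lemma}
\begin{proof}
Choose a maximal set of points $p_i$ with mutual distances greater than $2s$. The balls $B_i=B_x(p_i,s)$ are disjoint, and every ball $B_x(q,3s)$ contains one of them. Let $j_i$ be the number of clusters in $B_i$, so that $\sum_i j_i\le2m$.

If $\xi_C=\pi/2$ for some $C\subset B_i$, then $C$ is sampled with probability one. If not, then Lemma \ref{LemDepth} gives
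\[
\sum_{C\subset B_i}\xi_C\ge8\sqrt m\Big(1-\frac{j_i}{4m}\Big)\ge4\sqrt m,
\]
and thus $\sum_{C\subset B_i}\xi_C^2\ge16m/j_i$. We have $\cos^2\xi\le\exp(-\xi^2)$ on $[0,\pi/2]$. The probability that no cluster in $B_i$ is sampled is therefore at most $\exp(-16m/j_i)\le j_i/(16m)$. These bounds sum to at most $1/8$.
\end{proof}

\begin{lemma}\label{LemSampleEnergy}
Along a segment, the distributions of $\cS_s$ form a regular family with energy at most
\[
256\,m\,s^{-2}\cdot\#\{C:\dep(C)<s<4m\dep(C)\}.
\]
\end{lemma}
\begin{proof}
The choice for $C$ has square roots $(\cos\xi_C,\sin\xi_C)$, so its energy is $(\xi_C')^2\le256m/s^2$. This energy is zero unless $0<\xi_C<\pi/2$. In that case
\[
\frac1{4m}<\frac{\dep(C)}s<\frac1{4m}+\frac{\pi}{16\sqrt m}<1 .
\]
The result now follows from Lemma \ref{LemEnergy}(1).
\end{proof}

\subsection{Encoding a list of numbers}

Let $E$ be a non-empty finite set, let $u\in\R^E$ and let $s>0$. Randomly rounding every $u_e$ to a multiple of $s$ would cost an energy of order $|E|/s^2$ at every scale, which is too much to sum. We will round only some of the coordinates.

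We write $D(e,c)=|u_e-u_c|/s$. For a closed interval $A$, we write $h_A(r)=\max(0,1-\dist(r,A))$. Given a linear order $\prec$ on $E$, we set
\[
r_{e,c}=\min_{c'\preceq c}D(e,c'),\qquad \gamma_e=\min_{c\prec e}D(e,c),
\]
and
\[
\alpha_e=\max_{c\in E}h_{[4,10]}(r_{e,c}),\qquad
\beta_e=\min\Big(h_{[4,\infty)}(\gamma_e),\ \max_{c\in E}h_{[2,26]}(D(e,c))\Big).
\]
For the first element of $E$, we take $\gamma_e=\infty$ and $h_{[4,\infty)}(\gamma_e)=1$. Finally, let $\varphi_e=\frac\pi2\max(\alpha_e,\beta_e)$.

\begin{mydef}\label{DefCode}{\bf[Codes]}
The \emph{code of $u$ at scale $s$} is generated as follows.
\begin{enumerate}
\item Choose the order $\prec$ uniformly at random.
\item Independently for each $e$, declare $e$ to be \emph{pinned} with probability $\sin^2\varphi_e$. A pinned element receives an integer \emph{label} $k$ with $|u_e/s-k|<1$, where $k$ has probability $\cos^2(\frac\pi2(u_e/s-k))$.
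\item For an unpinned $e$, the \emph{leader} $\lambda(e)$ is the first $c$ with $D(e,c)\le5$. An \emph{anchor} is an unpinned element that is its own leader.
\end{enumerate}
The code consists of the set of pinned elements with their labels, the map $\lambda$, and the ordering of the anchors $c$ by the size of $u_c$.
\end{mydef}

The second part of the following lemma shows that different anchors have different values, so this last ordering is well defined.

\begin{lemma}\label{LemCode}
The following statements hold for every outcome of positive probability.
\begin{enumerate}
\item If $e$ is unpinned with leader $c$, then $D(e,c)<4$ and $D(e,c')>10$ for all $c'\prec c$. Furthermore, $c$ is either pinned or an anchor.
\item If $c$ is an anchor and $D(c,e)\le26$, then $e$ is unpinned with leader $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e$ is unpinned, then $\alpha_e<1$, so none of the numbers $r_{e,c'}$ lies in $[4,10]$. For $c'\prec c$ we have $r_{e,c'}>5$, and therefore $D(e,c')\ge r_{e,c'}>10$. Similarly, $r_{e,c}=D(e,c)\le5$ implies that $D(e,c)<4$. It follows that $D(c,c')>6$ for all $c'\prec c$. If $c$ is unpinned, then it is thus its own leader.

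Now let $c$ be an anchor. Then $\gamma_c>5$ and $\beta_c<1$, so none of the numbers $D(c,c')$ lies in $[2,26]$. In particular $D(c,c')>26$ for all $c'\prec c$. Let $e\ne c$ satisfy $D(c,e)\le26$. Then $c\prec e$ and $D(c,e)<2$. We thus have $r_{e,c'}>24$ for $c'\prec c$ and $r_{e,c'}<2$ for $c'\succeq c$. This gives $\alpha_e=0$, and $\gamma_e<2$ gives $\beta_e=0$. Hence $e$ is unpinned, and its leader is $c$.
\end{proof}

The code does not record the values of the anchors. We now show that it does not have to.

\begin{prop}\label{PropDecode}
Let $u,v\in\R^E$ be vectors whose sets of values have Hausdorff distance at most $7s$. If some code at scale $s$ has positive probability for both $u$ and $v$, then $\|u-v\|_\infty\le19s$.
\end{prop}
\begin{proof}
We may take $s=1$. If $e$ is pinned, then $|u_e-v_e|<2$. If $e$ is unpinned, then Lemma \ref{LemCode}(1) gives
\begin{equation}\label{EqLeader}
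|u_e-v_e|<|u_{\lambda(e)}-v_{\lambda(e)}|+8 .
\end{equation}
Let $c_1,c_2,\dots$ be the anchors, listed in their common increasing order. It suffices to show that $|u_{c_j}-v_{c_j}|\le11$ for all $j$.

Suppose that this fails, and take the least such $j$. By symmetry, we may assume that $v_{c_j}>u_{c_j}+11$. Choose an $e$ with $|v_e-u_{c_j}|\le7$. This $e$ cannot be an unpinned element with leader $c_i$ for some $i\ge j$, since this would give
\[
v_e>v_{c_i}-4\ge v_{c_j}-4>u_{c_j}+7 .
\]
So $e$ is pinned, or its leader is pinned, or its leader is $c_i$ with $i<j$. In each case $|u_e-v_e|\le19$, by \eqref{EqLeader} and the minimality of $j$. But then $|u_e-u_{c_j}|\le26$, and Lemma \ref{LemCode}(2) says that $e$ is unpinned with leader $c_j$. This is a contradiction.
\end{proof}

To estimate the energy, we define for $E'\subset E$ and $r>0$ the quantity
\[
W(E',r)=\sum_{e\in E'}\log\#\{c\in E':|u_e-u_c|\le r\}.
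\]

\begin{prop}\label{PropCodeEnergy}
Suppose that every coordinate of $u$ is a $1$-Lipschitz function of $t\in[0,T]$. Then the distributions of the code at scale $s$ form a regular family with energy at most
\[
13\,s^{-2}\min\Big(|E|,\ 3\big(W(E,32s)-W(E,s)\big)\Big).
\]
\end{prop}
\begin{proof}
Only finitely many codes occur, because $u$ is bounded. Fix an outcome of the first two steps in Definition \ref{DefCode}. On the set of times at which it has positive probability, the leaders and the ordering of the anchors are locally constant by Lemma \ref{LemCode}. By Lemma \ref{LemEnergy}(2), we thus only have to consider the first two steps.

The first step has energy zero. For a fixed order, $\varphi_e$ is $(\pi/s)$-Lipschitz. The choice for $e$ in the second step has energy at most
\[
(\varphi_e')^2+\sin^2\varphi_e\cdot\frac{\pi^2}{4s^2}\le\frac{13}{s^2},
\]
and its energy is zero where $\varphi_e=0$. The total energy is therefore at most $13s^{-2}\sum_e\mathbf{P}(\varphi_e>0)$, where the probability refers to the random order.

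Fix $e$, and let $a$ and $b$ be the numbers of elements $c$ with $D(e,c)\le1$ and $D(e,c)\le32$ respectively. If the first of these $b$ elements has $D(e,c)\le1$, then no $r_{e,c'}$ lies in $(1,32]$, so $\alpha_e=0$. Thus $\mathbf{P}(\alpha_e>0)\le1-a/b$. If $\beta_e>0$, then $b\ge a+1$ and $e$ is the first of the $a$ elements. For $b\ge a+1$ we have $1/a\le2/(a+1)\le2(1-a/b)$. In all cases we obtain
\[
\mathbf{P}(\varphi_e>0)\le3(1-a/b)\le3\log(b/a).
\]
Summing over $e$ gives the result.
\end{proof}

For a fixed set $E$, the differences of $W$ telescope. In our application the set shrinks as the scale grows, and we need the following variant.

\begin{lemma}\label{LemTelescope}
Let $u\in\R^E$ with $|E|\le Q$, let $E\supset E_0\supset\dots\supset E_k$, and let $0<r_0\le\dots\le r_{k+1}$. Then
\[
\sum_{i=0}^k\big(W(E_i,r_{i+1})-W(E_i,r_i)\big)\le2Q(\log Q+1).
\]
\end{lemma}
\begin{proof}
We first claim that deleting one element $c$ from $E'$ decreases $W(E',r)$ by at most $\log Q+2$. The term of $c$ itself is at most $\log Q$. Suppose that $j\ge 1$ other elements $e\in E'$ have $u_e\in[u_c,u_c+r]$. Each of these counts at least $j+1$ elements before the deletion, so its term decreases by at most $\log(1+1/j)\le1/j$. Together they contribute at most $1$. The same holds for $[u_c-r,u_c)$, and the other terms do not change. This proves the claim.

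The sum in the lemma is equal to
\[
W(E_k,r_{k+1})-W(E_0,r_0)+\sum_{i=0}^{k-1}\big(W(E_i,r_{i+1})-W(E_{i+1},r_{i+1})\big).
\]
We have $0\le W\le Q\log Q$, and at most $Q$ elements are deleted in total. The expression is thus at most $Q\log Q+Q(\log Q+2)$.
\end{proof}

\subsection{Signatures of metric spaces}\label{SecSign}

\begin{mydef}{\bf[Signatures]}
Let $x\in\PP_m$ and $s>0$. Draw a sample $\cS=\cS_s$ of $x$, and then draw the code at scale $s$ of the vector $M_x\in\R^{\cS\times\cS}$. Two such outcomes are \emph{isomorphic} if there is a bijection between the samples whose induced map on pairs carries one code to the other. The isomorphism class of the outcome is the \emph{signature} of $x$ at scale $s$.
\end{mydef}

The set $\Omega$ of all signatures is countable. We write $\psi_s(x)\in\ell^2(\Omega)$ for the square root of the distribution of the signature. The construction only uses the clusters, their depths and the values of $M_x$, so $\psi_s(x)$ only depends on the isometry class of $[x]$. We thus have maps $\psi_s:\GH_n\to\ell^2(\Omega)$. From now on, $s$ runs through the integer powers of $32$.

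\begin{prop}\label{PropUpper}
There is an absolute constant $C_0$ such that all $X,Y\in\GH_n$ satisfy
\begin{align}
s^2\|\psi_s(X)-\psi_s(Y)\|^2&\le564\,m^2\,\delta(X,Y)^2\quad\text{for every }s,\label{EqOne}\\
\sum_s s^2\|\psi_s(X)-\psi_s(Y)\|^2&\le C_0\,m^2\log m\;\delta(X,Y)^2.\label{EqAll}
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{LemSegment}, we can join presentations of $X$ and $Y$ by a segment of length $\delta(X,Y)$. For any fixed family of non-empty subsets of $[m]$, the coordinates of $M_{x_t}$ are $1$-Lipschitz. By Lemmas \ref{LemEnergy} and \ref{LemSampleEnergy} and Proposition \ref{PropCodeEnergy}, the signatures at scale $s$ form a regular family. Its energy $\En_s$ is at most the energy of the sample plus the expected energy of the code.

There are fewer than $2m$ clusters, and thus fewer than $Q=4m^2$ pairs of clusters. This gives
\[
s^2\En_s(t)\le512m^2+13Q=564m^2,
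\]
and \eqref{EqOne} follows from \eqref{EqEnergy}.

For \eqref{EqAll}, it suffices to show that $\sum_s s^2\En_s(t)\le C_0m^2\log m$ for almost every $t$. A given cluster satisfies $\dep(C)<s<4m\dep(C)$ for at most $1+\log_{32}(4m)$ scales. The samples thus contribute at most $512m^2(1+\log_{32}(4m))$. The codes contribute at most
\[
39\sum_s\mathbf{E}\big[W(\cS_s\times\cS_s,32s)-W(\cS_s\times\cS_s,s)\big],
\]
where $W$ is formed from the vector $M_{x_t}$ on pairs of clusters.

The probabilities $\sin^2\xi_C$ are non-increasing in $s$. Using one uniform random variable for every cluster, we can therefore realize all the samples on a single probability space in such a way that $\cS_{32s}\subset\cS_s$. This does not change the expectations above. Lemma \ref{LemTelescope} now bounds the sum over any finite range of consecutive scales. As all terms are non-negative, the codes contribute at most $78Q(\log Q+1)$.
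\end{proof}

\begin{prop}\label{PropLower}
If $d_H(\Sigma(X),\Sigma(Y))\le s$ and $\delta(X,Y)>75s$, then $\|\psi_s(X)-\psi_s(Y)\|\ge1/2$.
\end{prop}
\begin{proof}
Choose presentations $x,y\in\PP_m$. We claim that no signature arises with positive probability from both a dense sample $\cS$ of $x$ and a dense sample $\cS'$ of $y$. Suppose that one does, and let $C\mapsto C'$ be a bijection $\cS\to\cS'$ that matches the codes.

If $C_i\subset B_x(p_i,a_i)$ for $i=1,2$, then
\begin{equation}\label{EqM}
|M_x(C_1,C_2)-x(p_1,p_2)|\le a_1+a_2 .
\end{equation}
The values of $M_x$ on $\cS\times\cS$ belong to $\Sigma(x)$. By density and \eqref{EqM}, every element of $\Sigma(x)$ is within $6s$ of one of them. The same holds for $y$, so the two sets of sampled values have Hausdorff distance at most $7s$. Proposition \ref{PropDecode} now gives
\begin{equation}\label{EqMM}
|M_x(C_1,C_2)-M_y(C_1',C_2')|\le19s\qquad\text{for all }C_1,C_2\in\cS .
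\end{equation}

Let $R$ be the set of pairs $(p,q)$ for which there are $C\in\cS$ and $a,b\ge0$ with
\[
C\subset B_x(p,a),\qquad C'\subset B_y(q,b),\qquad a+b\le28s .
\]
Given $p$, choose a $C\in\cS$ inside $B_x(p,3s)$. Then $M_x(C,C)\le6s$, so $C'$ has diameter at most $25s$ by \eqref{EqMM}. Thus $(p,q)\in R$ for every $q\in C'$. By symmetry, $R$ is a correspondence. By \eqref{EqM} and \eqref{EqMM}, its distortion is at most $28s+28s+19s=75s$. This contradiction proves the claim.

Let $\Omega_0$ be the set of signatures that arise with positive probability from dense samples of $x$. By the claim and Lemma \ref{LemDense}, this set has probability at least $7/8$ for $x$ and at most $1/8$ for $y$. Restricting to the coordinates in $\Omega_0$, we obtain
\[
\|\psi_s(X)-\psi_s(Y)\|\ge\sqrt{7/8}-\sqrt{1/8}>1/2. \qedhere
\]
\end{proof}

\subsection{Embedding the distance set}\label{SecSet}

It remains to separate spaces whose distance sets are far apart. For this we use a bounded number of coordinates for every gap in the distance set.

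\begin{prop}\label{PropSet}
There is a map $\Lambda:\GH_n\to\ell^2$ with
\[
\tfrac12\,d_H(\Sigma(X),\Sigma(Y))\le\|\Lambda(X)-\Lambda(Y)\|\le35\,m\,\delta(X,Y).
\]
\end{prop}
\begin{proof}
Let $\Sigma$ be a distance set. For $z\in\R\setminus\Sigma$, let $L(z)\in(0,\infty]$ be the length of the component of $\R\setminus\Sigma$ that contains $z$. For $z\in\Sigma$, let $L(z)=0$. For $r\in2^{\Z}$ and $z\in r\Z$, we set
\[
g_{r,z}(\Sigma)=\max\Big(0,\ \min\big(\dist(z,\Sigma)-r,\ 100r-L(z)\big)\Big).
\]
The coordinates of $\Lambda$ are these numbers together with $\max\Sigma$.

If $g_{r,z}(\Sigma)\ne0$, then $z$ lies in a gap of length between $2r$ and $100r$. A given gap allows at most $6$ values of $r$, and for each of these at most $100$ values of $z$. For $x\in\PP_m$ there are at most $m^2/2$ bounded gaps, so at most $300m^2$ of the $g_{r,z}$ are non-zero.

Each $g_{r,z}$ is $2$-Lipschitz along a segment. Indeed, it vanishes near any time at which $z$ does not lie in a bounded gap. Near any other time, the two endpoints of the gap containing $z$ are $1$-Lipschitz. The sum of the squared derivatives of all coordinates is thus at most $1200m^2+1\le(35m)^2$ almost everywhere. The upper bound follows by integration, using Lemma \ref{LemSegment}.

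For the lower bound, write $\Sigma$ and $\Sigma'$ for the two distance sets and suppose that $\varepsilon=d_H(\Sigma,\Sigma')>0$. We may assume that some $v\in\Sigma'$ has $\dist(v,\Sigma)=\varepsilon$. If $v>\max\Sigma$, then the two maxima differ by at least $\varepsilon$. Otherwise $v$ lies in a bounded gap $(a,b)$ of $\Sigma$, of length $L\ge2\varepsilon$. We assume that $v=a+\varepsilon$, as the case $v=b-\varepsilon$ is its mirror image.

Choose $r\in2^{\Z}$ with $32r\le L<64r$, and let $z$ be the largest multiple of $r$ with $z\le(a+b)/2$. Since $100r-L>L/2$, we have
\[
g_{r,z}(\Sigma)=z-a-r\ge L/2-2r\ge\varepsilon/2 .
\]
If $|z-v|\le r$, then $g_{r,z}(\Sigma')=0$. If not, then $v<z-r$, because $v\le(a+b)/2<z+r$. In that case $g_{r,z}(\Sigma')\le z-v-r=g_{r,z}(\Sigma)-\varepsilon$. In both cases this coordinate differs by at least $\varepsilon/2$.
\end{proof}

\subsection{Cubes and the proof of the distortion bounds}

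The lower bounds come from the next two lemmas, which are versions of results in \cite{IIT} and \cite{MN}.

\begin{lemma}\label{LemCube}
The space $(\GH_n,\delta)$ contains an isometric copy of $([-\eta,\eta]^N,\|\cdot\|_\infty)$ for some $\eta>0$.
\end{lemma}
\begin{proof}
Choose an $x_0\in\PP_n$ whose $N$ distances are distinct elements of $(1,2)$. Choose $0<\eta<1/2$ such that these distances lie in $[1+\eta,2-\eta]$ and differ by more than $4\eta$. Every point of the cube of radius $\eta$ around $x_0$ is then a metric. For $x$ and $y$ in this cube, an optimal correspondence has distortion at most $2\eta<1$, so it is a bijection. It changes the values of $x_0$ by at most $4\eta$, so it fixes every unordered pair of points. Its distortion is therefore $\|x-y\|_\infty$.
\end{proof}

\begin{lemma}\label{LemCotype}
For $0<\theta\le1$, we have $c_2([-1,1]^N,\|\cdot\|_\infty^\theta)\ge N^{\theta/2}/7$.
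\end{lemma}
\begin{proof}
Suppose that $\|v-v'\|_\infty^\theta\le\|F(v)-F(v')\|\le\kappa\|v-v'\|_\infty^\theta$ on the cube. Define $f(z)=F(\cos z_1,\dots,\cos z_N)$ on the torus $(\R/2\pi\Z)^N$, and let $\hat f(k)$ be its Fourier coefficients. Let $\nu(k)$ be the number of non-zero coordinates of $k\in\Z^N$. Take $z$ uniformly on the torus and, independently, $w$ uniformly in $[-\rho,\rho]^N$, where $\rho=N^{-1/2}$.

For a non-zero integer $j$, we have $|\sin(j\rho)/(j\rho)|\le\sin(\rho)/\rho\le\exp(-\rho^2/6)$. It follows that
\[
\mathbf{E}\,|\exp(i\,k\cdot w)-1|^2\ge2\Big(1-\exp\Big(-\frac{\nu(k)}{6N}\Big)\Big)\ge\frac{\nu(k)}{6N}.
\]
Writing $\mathbf{e}_j$ for the standard basis vectors and using Parseval's identity twice, we obtain
\[
\sum_{j=1}^N\mathbf{E}\|f(z+\pi\mathbf{e}_j)-f(z)\|^2\le4\sum_k\nu(k)\|\hat f(k)\|^2\le24N\,\mathbf{E}\|f(z+w)-f(z)\|^2 .
\]
The left-hand side is at least $N\,\mathbf{E}|2\cos z_1|^{2\theta}\ge N\,\mathbf{E}\cos^2z_1=N/2$. The right-hand side is at most $24N\kappa^2N^{-\theta}$. Hence $\kappa^2\ge N^\theta/48$.
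\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
The Euclidean distortion is not affected by rescaling the metric. Since $N\ge n^2/4$, both lower bounds follow from Lemmas \ref{LemCube} and \ref{LemCotype}.

For the upper bounds, let $X,Y\in\GH_n$ be distinct and write $\delta=\delta(X,Y)$. Let $s_0$ be the largest integer power of $32$ with $75s_0<\delta$, so that $s_0\ge\delta/2400$. If $d_H(\Sigma(X),\Sigma(Y))>s_0$, then we apply Proposition \ref{PropSet}, and otherwise we apply Proposition \ref{PropLower}. This shows that
\begin{equation}\label{EqDichotomy}
\|\Lambda(X)-\Lambda(Y)\|\ge s_0/2\qquad\text{or}\qquad\|\psi_{s_0}(X)-\psi_{s_0}(Y)\|\ge1/2 .
\end{equation}
Let $o$ be the one-point space, and define
\[
\Phi(X)=\Lambda(X)\oplus\bigoplus_s s\big(\psi_s(X)-\psi_s(o)\big).
\]
This is an element of the Hilbert direct sum by \eqref{EqAll}. From \eqref{EqDichotomy}, \eqref{EqAll} and Proposition \ref{PropSet}, we find that
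\[
\delta/4800\le\|\Phi(X)-\Phi(Y)\|\le m\sqrt{35^2+C_0\log m}\;\delta .
\]
As $m=2n$, this proves the first upper bound.

Now let $0<\theta<1$. By Schoenberg's theorem \cite{Sch}, there is a map $\iota$ from $\ell^2$ to a Hilbert space with $\|\iota(v)-\iota(v')\|=\|v-v'\|^\theta$. Define
\[
\Phi_\theta(X)=\iota(\Lambda(X))\oplus\bigoplus_s s^\theta\big(\psi_s(X)-\psi_s(o)\big).
\]
The $\psi_s(X)$ are unit vectors with non-negative coordinates. Together with \eqref{EqOne}, this gives
\[
\sum_s s^{2\theta}\|\psi_s(X)-\psi_s(Y)\|^2\le2\sum_{s\le m\delta}s^{2\theta}+564\,m^2\delta^2\sum_{s>m\delta}s^{2\theta-2}.
\]
Both series are geometric, and the right-hand side is at most a constant depending on $\theta$ times $(m\delta)^{2\theta}$. In particular, $\Phi_\theta$ is well defined. Using Proposition \ref{PropSet}, we see that $\|\Phi_\theta(X)-\Phi_\theta(Y)\|$ is at most a constant depending on $\theta$ times $(n\delta)^\theta$. By \eqref{EqDichotomy}, it is at least $s_0^\theta/2\ge\delta^\theta/4800$. This proves the second upper bound.
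\end{proof}

\begin{rem}
The estimate \eqref{EqOne} for a single scale contains no logarithm, and the exact order for $\theta<1$ rests on this. For $\theta=1$, the factor $\sqrt{\log n}$ comes only from the sum over all scales in \eqref{EqAll}.
\end{rem}

\end{document}
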